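\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LL}{\mathbf{L}}
\newcommand{\SC}{\mathbf{SC}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Otil}{\tilde{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Fully Dynamic Spectral Vertex Sparsifiers from Random Trails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dynamic spectral vertex sparsifiers whose terminals are named only at
query time. We give a data structure whose worst-case update time is linear in the
resistance diameter of the graph and polylogarithmic in its size. It has two
applications, both against an oblivious adversary.

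(1) \emph{All-pairs effective resistance.} If all resistances lie within a factor
$\kappa$ of a given upper bound, then edge insertions, edge deletions and
$(1\pm\epsilon)$-approximate queries take $O(\kappa\epsilon^{-2}\log^4 n)$ time each.
This is polylogarithmic on all bounded-degree graphs of polylogarithmic diameter and on
grids of any fixed dimension at least two. Such bounds were previously known only for
expanders. On arbitrary unweighted bounded-degree graphs we obtain
$\Otil(\sqrt n\,\epsilon^{-4})$ amortized time.

(2) \emph{Laplacian systems.} On unweighted bounded-degree graphs of polylogarithmic
resistance diameter, we support changes to the graph and to an arbitrary demand vector,
and queries for potential differences, in polylogarithmic worst-case time.

The results rest on one structural theorem. Replace each edge by parallel arcs in both
directions, and match incoming to outgoing arcs uniformly at random at every vertex. For
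any terminal set, the resulting trails between terminals form a spectral approximation of
the Schur complement. These trails can be polynomially long, but an update only cuts and
rejoins a few of them.
\end{abstract}

\section{Introduction}

Eliminating vertices from an electrical network leaves a smaller network, the Schur
complement, in which the remaining vertices see the same voltages and effective
resistances. Schur complements are thus lossless vertex sparsifiers for the Laplacian
quadratic form. They underlie fast Laplacian solvers~\cite{KS16} and maximum flow
algorithms based on electrical flows~\cite{GLP21,BGJ22}.

Durfee, Gao, Goranci and Peng~\cite{DGGP19} showed how to maintain Schur complements
under edge insertions and deletions. They obtained the first sublinear-time dynamic
algorithms for effective resistance in general graphs and for Laplacian systems in
bounded-degree graphs. Their method stores random walks. Its cost grows with the length
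of the walks, which it keeps short by keeping many terminals. The best published bound
for effective resistance in general graphs is now $n^{2/3+o(1)}$ per
operation~\cite{CGHPS20}.

The natural goal is the polylogarithmic time known for dynamic connectivity. It has been
reached only on expanders~\cite{PSYZ26}, where short walks suffice. On a mesh, or on two
expanders joined by an edge, walks need polynomially many steps to mix, and the published
bounds are polynomial.

We remove the dependence on the length of the walks. The relevant parameter turns out to
be the \emph{resistance diameter}, the largest effective resistance $R_G(u,v)$ between two
vertices. It can be constant when the mixing time is polynomial. Below, $d(T)$ is the total
weighted degree of $T$. All guarantees hold against an oblivious adversary.

\begin{theorem}\label{thm:sc}
Given $r>0$ and $\epsilon\in(0,1)$, let $\rho=\Theta(r\epsilon^{-2}\log^3 n)$. There is a
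data structure for a weighted undirected multi-graph $G$ with the following operations.
\begin{itemize}
\item \textsc{Insert}$(e)$, \textsc{Delete}$(e)$: Insert or delete an edge of weight $w$,
in $O((1+\rho w)\log n)$ worst-case time.
\item \textsc{SchurComplement}$(T)$: Given any set $T$ of at least two vertices in a
component of resistance diameter at most $r$, return with high probability, in time
$O(\rho\,d(T)\log n)$, a graph $H$ on $T$ with $\LL_H\approx_\epsilon\SC(G,T)$.
\end{itemize}
\end{theorem}

The data structure is never rebuilt and does not depend on the terminals. The bound on the
diameter is needed only at the moment of a query. Our first application is to effective
resistances.

\begin{theorem}\label{thm:er}
The data structure of Theorem~\ref{thm:sc} also supports the following operation.
\begin{itemize}
\item \textsc{EffectiveResistance}$(s,t)$: Given $s\ne t$ in a component of resistance
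diameter at most $r$, return with high probability a $(1\pm\epsilon)$-approximation to
$R_G(s,t)$, in time $O(\rho\log n/R_G(s,t))$.
\end{itemize}
In particular, if all resistances between distinct vertices stay in $[r/\kappa,r]$, then
each update and each such query takes $O(\kappa\epsilon^{-2}\log^4 n)$ time.
\end{theorem}

An unweighted graph of maximum degree $\Delta$ and diameter $D$ has $\kappa\le\Delta D$, so
the theorem gives polylogarithmic time whenever both are polylogarithmic. No expansion is
needed. Many graphs of large diameter are covered too. The resistance diameter is
$O(\log n)$ for the square grid and $O(1)$ for grids of higher dimension~\cite{CRRST89}.
It is $O(1)$ for every bounded-degree graph in which each set $S$ of at most half the
vertices has $\Omega(|S|^{1/2+\alpha})$ boundary edges, for a constant
$\alpha>0$~\cite{AALO18}.

Our second application is a dynamic Laplacian solver for demands of arbitrary support. For
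bounded-degree graphs, \cite{DGGP19} achieves $\Otil(n^{11/12}\epsilon^{-5})$ amortized time.

\begin{theorem}\label{thm:solver}
Given $r,\Delta\ge1$ and $\epsilon\in(0,1)$, there is a data structure for an unweighted
graph $G$ of maximum degree at most $\Delta$ and a vector $b\in\mathbb R^V$ that supports
the following operations in $\Otil(r^2\Delta^2\epsilon^{-4})$ worst-case time.
\begin{itemize}
\item \textsc{Insert}$(e)$, \textsc{Delete}$(e)$: Insert or delete an edge.
\item \textsc{Change}$(u,b')$: Set $b(u)$ to $b'$.
\item \textsc{Solve}$(s,t)$: If $G$ is connected with resistance diameter at most $r$, and
$b\perp\one$, return with high probability $x(s)-x(t)$ up to an error of
$\epsilon\sqrt{R_G(s,t)}\,\norm{x}_{\LL_G}$, where $x=\LL_G^\dag b$.
\end{itemize}
\end{theorem}

Equivalently, the answer is $\tilde x(s)-\tilde x(t)$ for a vector $\tilde x$, which may
depend on the query, with $\norm{\tilde x-x}_{\LL_G}\le\epsilon\norm{x}_{\LL_G}$.

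We do not obtain polylogarithmic time on all graphs, and Appendix~\ref{app:lower} shows that
our construction needs its linear dependence on $r$. Without any bound on the diameter we
prove the following, which improves on $n^{2/3+o(1)}$ for small degrees.

\begin{theorem}\label{thm:general}
In an unweighted graph of maximum degree $\Delta\le n$, edge insertions, edge deletions and
$(1\pm\epsilon)$-approximate effective resistance queries can be supported in
$\Otil(\sqrt{n\Delta}\,\epsilon^{-4})$ expected amortized time. The answers are correct
with high probability.
\end{theorem}

\subsection{Related Works}

\paragraph{Dynamic Effective Resistances.}
Besides~\cite{DGGP19,CGHPS20}, the known results include $\Otil(\sqrt n\,\epsilon^{-2})$ time
for graphs with small separators~\cite{GHP18}, and $\Otil(n^2)\,\mathrm{poly}(1/\epsilon)$
total time for partially dynamic graphs against an adaptive adversary~\cite{GKPZZ26}.
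The closest result is due to Peng, Sachdeva, Yang and Zhao~\cite{PSYZ26}, who build
on~\cite{LS23}. For unweighted graphs of spectral gap $\gamma$ they obtain
$\Otil(\gamma^{-4}\epsilon^{-2})$ expected update time and constant expected query time.
Such graphs have resistance diameter at most $2/\gamma$, so our update time is
$\Otil(\gamma^{-1}\epsilon^{-2})$ in the worst case. Our queries are slower than theirs, and
may cost an extra factor of $\min(d(s),d(t))$.

\paragraph{Randomized Elimination.}
Our analysis follows the framework of Kyng and Sachdeva~\cite{KS16}: eliminate vertices in
random order, and control the accumulated error as a matrix martingale. Cohen et
al.~\cite{CKK18} extended that framework to Eulerian digraphs. In those algorithms the
sampling at a vertex depends on the outcome of earlier eliminations. Here all random choices
are made in advance and independently, and the order exists only in the analysis. This is what
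makes the construction dynamic.

\paragraph{Transition Systems.}
Pairing up the edges at a vertex is the classical splitting-off operation~\cite{Mad78}.
Random pairings appear in mirror models of statistical physics, where diffusive transport has
been studied on lattices~\cite{RC88,Lef15}. Local changes of pairings are used to sample
Eulerian tours~\cite{Ana26}. Storing closed walks in balanced trees is the idea behind Euler
tour trees~\cite{HK99}. We are not aware of earlier work showing that random transition
systems approximate Schur complements.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} states the structural
theorem. Section~\ref{sec:sc} proves it and derives Theorems~\ref{thm:sc}, \ref{thm:er}
and~\ref{thm:general}. Section~\ref{sec:solver} gives the solver. The appendices contain the
lower bound for our construction and a perturbation lemma.

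\section{Preliminaries}\label{sec:prelim}

Dynamic graphs have a fixed set of $n$ vertices and start with no edges. The number of edges
and operations, the weights, $r$, their inverses, and $1/\epsilon$ are at most $n^{O(1)}$.
\emph{With high probability} means with probability $1-n^{-C}$ for any desired constant $C$,
which affects only hidden constants. The notation $\Otil$ hides powers of $\log n$.
Arithmetic and drawing a uniform random number take constant time.

We write $\LL_G$ for the Laplacian, $\one_u$ for the indicator vector of $u$, and
$\norm{y}_A=\sqrt{y^\top Ay}$. The relation $A\approx_\epsilon B$ means
$(1-\epsilon)B\preceq A\preceq(1+\epsilon)B$.

\paragraph{Effective Resistance.}
For $u,v$ in one component, $R_G(u,v)=\norm{\one_u-\one_v}^2_{\LL_G^\dag}$. This is at least
$1/\min(d(u),d(v))$. It is at most the sum of the inverse weights along any $u$--$v$ path.

\paragraph{Schur Complement.}
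For a square matrix $A$ indexed by $V$, a set $T\subseteq V$ and $F=V\setminus T$, let
\[
\SC(A,T)=A_{TT}-A_{TF}A_{FF}^{-1}A_{FT},
\]
padded with zeros when convenient. It can be computed by eliminating the vertices of $F$ one
at a time. If $Ay$ vanishes on $F$, then $Ay=\SC(A,T)y$.

We write $\SC(G,T)$ for $\SC(\LL_G,T)$, restricted to the component containing $T$. For
connected $G$, this is the Laplacian of a connected graph on $T$, and
$\norm{y}_{\SC(G,T)}$ is the least $\LL_G$-norm of an extension of $y\in\mathbb R^T$ to $V$.
Hence $\SC(G,T)\preceq\LL_G$, and Schur complements preserve $\approx_\epsilon$. If $q\perp\one$
is supported on $T$, then $\norm{q}_{\SC(G,T)^\dag}=\norm{q}_{\LL_G^\dag}$.

A matrix $M$, not necessarily symmetric, is an \emph{$\eta$-perturbation} of a Laplacian $\LL$
if $|x^\top My|\le\eta\norm{x}_\LL\norm{y}_\LL$ for all $x,y$. The next lemma is proved in
Appendix~\ref{app:sc}.

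\begin{lemma}\label{lem:perturb}
Let $\LL$ be the Laplacian of a connected graph, $M$ an $\eta$-perturbation of $\LL$ with
$\eta<1$, and $T\neq\emptyset$.
\begin{enumerate}
\item Every $y\in\mathbb R^T$ has an extension $\tilde y$ such that $(\LL+M)\tilde y$ vanishes
outside $T$ and $\norm{\tilde y}_\LL\le\norm{y}_{\SC(\LL,T)}/(1-\eta)$.
\item $\SC(\LL+M,T)-\SC(\LL,T)$ is an $\frac{\eta}{1-\eta}$-perturbation of $\SC(\LL,T)$.
\end{enumerate}
\end{lemma}

\paragraph{Spectral Approximation.}
We use the matrix Freedman inequality and, for Theorem~\ref{thm:general} only, dynamic edge
sparsifiers.

\begin{theorem}[\cite{Tro11}]\label{thm:freedman}
Let $X_1,X_2,\dots$ be a martingale difference sequence of $n\times n$ matrices with
$\norm{X_j}\le B$. Let $W_i$ be the larger of $\norm{\sum_{j\le i}\E_{j-1}X_jX_j^\top}$ and
$\norm{\sum_{j\le i}\E_{j-1}X_j^\top X_j}$. Then
\[
\Pr\Big[\exists i:\ \Big\lVert\sum_{j\le i}X_j\Big\rVert\ge\theta\text{ and }W_i\le\sigma^2\Big]
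\le 2n\exp\Big(\frac{-\theta^2/2}{\sigma^2+B\theta/3}\Big).
\]
\end{theorem}

\begin{lemma}[\cite{ADKKP16}]\label{lem:edge}
For a graph $H$ on $n'$ vertices with polynomially bounded weights, one can maintain with high
probability a graph $\tilde H$ with $\Otil(n'\epsilon^{-2})$ edges and
$\LL_{\tilde H}\approx_\epsilon\LL_H$, in $\Otil(\epsilon^{-2})$ expected amortized time per edge
update, against an oblivious adversary.
\end{lemma}

\section{Overview}\label{sec:overview}

We replace each edge of $G$ of weight $w$ by about $\rho w$ parallel unit edges, called
\emph{lanes}. The resulting multi-graph $K$ has resistance diameter about $r/\rho$. Instead of
storing independent walks on $K$, we store walks that together use each lane exactly once in each
direction.

\begin{definition}[Trails]
Let $K$ be an unweighted multi-graph. The digraph $\vec K$ has two opposite arcs for each edge
and one arc for each self-loop. A \emph{transition system} $\pi$ consists of a bijection $\pi_v$,
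for each vertex $v$, from the arcs entering $v$ to the arcs leaving $v$. It is \emph{random} if
the $\pi_v$ are independent and uniform. We view $\pi$ as a permutation of the arcs.

A \emph{trail} is a sequence $f,\pi(f),\dots,\pi^j(f)$. A \emph{$T$-segment} is a trail that starts
and ends in $T$ and has no interior vertex in $T$. The digraph $D_T$ on $T$ has one arc for each
$T$-segment, from its start to its end. The graph $H_T$ is obtained from $D_T$ by replacing each arc
with an undirected edge of weight $1/2$.
\end{definition}

Each arc leaving a vertex of $T$ begins exactly one $T$-segment, and each arc entering a vertex
of $T$ ends exactly one. So $D_T$ is Eulerian. We call $\pi$ \emph{$\delta$-short} for $T$ if the
endpoints $a,c$ of every trail with no interior vertex in $T$ satisfy $R_K(a,c)\le\delta$. This is
automatic when $K$ has resistance diameter at most $\delta$.

\begin{theorem}\label{thm:trails}
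Let $K$ be a connected unweighted multi-graph with at most $n$ vertices and $n^{O(1)}$ edges. Let
$T\ne\emptyset$, $\epsilon\in(0,1)$ and $\delta\le c_0\epsilon^2/\log^3 n$ for a sufficiently small
constant $c_0$. With high probability, a random transition system either is not $\delta$-short for
$T$ or satisfies
\[
\LL_{H_T}\approx_\epsilon\SC(K,T).
\]
\end{theorem}

For $T=\{s,t\}$, the theorem says that the number of trails from $s$ to $t$ approximates the
effective conductance.

The trails are far from independent random walks, so we do not analyze them one at a time. Instead
we reveal the bijections one vertex at a time. Revealing $\pi_v$ replaces the arcs at $v$ by a random
matching between its in-neighbors and out-neighbors. In expectation this is exactly one step of
Gaussian elimination. The error is a sum of rank-one matrices of relative norm $O(\delta)$, so the
accumulated error is a martingale with small increments.

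Maintenance is simple because the distribution of $\pi$ is a product over vertices. Inserting or
deleting a lane changes two bijections by one transposition each. A transposition splits a cycle of
$\pi$ or joins two cycles. This takes $O(\log n)$ time in a balanced tree, however long the cycles are.

For the solver, each trail carries the demand of the vertices it visits to the terminal where it ends.
Cycles that avoid the terminals would lose their share of the demand. Even a small loss can destroy the
cancellations that keep $\norm{b}_{\LL^\dag}$ small. We therefore splice these cycles into other trails,
by a rule that keeps the projected demand unbiased and changes little under updates.

\section{Dynamic Schur Complement}\label{sec:sc}

\subsection{Random Trails Approximate the Schur Complement}\label{sec:trails}

We prove Theorem~\ref{thm:trails}. Write $\LL=\LL_K$ and $\eta=\epsilon/3$. Fix $\lambda=O(\log n)$ with
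$\lambda\ge\sum_{j=1}^{J}1/j$, where $J$ is the number of vertices and arcs of $\vec K$. For a digraph $D$, let
\[
\LL(D)=\sum_{(a,c)\in D}\one_a(\one_a-\one_c)^\top .
\]
Loops contribute nothing, and $\LL(\vec K)=\LL$. If $D$ is Eulerian, the symmetric part of $\LL(D)$ is
$\frac12\sum_{(a,c)}(\one_a-\one_c)(\one_a-\one_c)^\top$. In particular, the symmetric part of
$\LL(D_T)$ is $\LL_{H_T}$.

Let $v_1,\dots,v_k$ be a uniformly random ordering of $V\setminus T$, independent of $\pi$. Set
\[
V_i=V\setminus\{v_1,\dots,v_i\},\qquad D_i=D_{V_i},\qquad S_i=\LL(D_i),\qquad U_i=\tfrac12(S_i+S_i^\top).
\]
Step $i$ reveals $v_i$, which is uniform among $n_i=k-i+1$ candidates, and then $\pi_{v_i}$. The first $i$
steps determine $D_i$.

Consider step $i$ and let $v=v_i$. The arcs of $D_{i-1}$ entering and leaving $v$ correspond to those of
$\vec K$, so $\pi_v$ matches them uniformly at random. Let $a_1,\dots,a_d$ be the tails of the non-loop arcs
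entering $v$, and $c_1,\dots,c_d$ the heads of the non-loop arcs leaving $v$. Following $\pi_v$ from the $j$-th
entering arc, we traverse some loops at $v$ and exit by a non-loop arc, say the $\sigma(j)$-th. We call this
sequence a \emph{chain}. The remaining loops at $v$ form closed cycles. The map $\sigma$ is a bijection, and it is
uniform by symmetry among the leaving arcs. The digraph $D_i$ has an arc $(a_j,c_{\sigma(j)})$ for each chain, in
place of the arcs at $v$.

\begin{lemma}\label{lem:step}
Suppose $d\ge1$, and let $\bar a=\frac1d\sum_j\one_{a_j}$ and $\bar c=\frac1d\sum_j\one_{c_j}$. Then
$S_i=\SC(S_{i-1},V_i)+E_i$, where
\[
E_i=d\,\bar a\bar c^\top-\sum_{j}\one_{a_j}\one_{c_{\sigma(j)}}^\top .
\]
The matrix $E_i$ is supported on $V_i\times V_i$, has zero row and column sums, and has mean zero.
\end{lemma}

\begin{proof}
Column $v$ of $S_{i-1}$ is $d(\one_v-\bar a)$, row $v$ is $d(\one_v-\bar c)^\top$, and the pivot is $d$. So
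eliminating $v$ subtracts $d(\one_v-\bar a)(\one_v-\bar c)^\top$. The arcs at $v$ contribute
$\sum_j\one_{a_j}\one_{a_j}^\top-d\,\bar a\one_v^\top+d\,\one_v(\one_v-\bar c)^\top$ to $S_{i-1}$, and the subtraction turns
this into $\sum_j\one_{a_j}\one_{a_j}^\top-d\,\bar a\bar c^\top$. The new arcs contribute
$\sum_j\one_{a_j}\one_{a_j}^\top-\sum_j\one_{a_j}\one_{c_{\sigma(j)}}^\top$ to $S_i$. The difference is $E_i$, and its
properties are immediate.
\end{proof}

Let $M_i=E_1+\dots+E_i$. Call step $i$ \emph{active} if, for all $j<i$, the matrix $M_j$ is an $\eta$-perturbation of
$\LL$ and every arc $(a,c)$ of $D_j$ has $R_K(a,c)\le\delta$. This is determined before step $i$. In inactive steps we
set $E_i=0$.

Suppose steps $1,\dots,i$ are active and have $d\ge1$. The matrix $M_i-M_{j-1}$ vanishes on row and column $v_j$. So
Lemma~\ref{lem:step} and induction on $j$ give
\begin{equation}\label{eq:factor}
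\SC(\LL+M_i,V_j)=S_j+M_i-M_j\qquad(0\le j\le i).
\end{equation}
If $M_i$ is also an $\eta$-perturbation, then \eqref{eq:factor} with $j=i$ and Lemma~\ref{lem:perturb} give
\begin{equation}\label{eq:approx}
U_i\approx_{\epsilon/2}\SC(\LL,V_i),\qquad\text{and hence}\qquad U_i\preceq\tfrac32\LL .
\end{equation}
For $i<k$, the diagonal of $U_i$ is then positive on $V_i$. By induction, every active step has $d\ge1$.

\begin{lemma}\label{lem:martingale}
With high probability, $M_i$ is an $\eta$-perturbation of $\LL$ for every $i$.
\end{lemma}

\begin{proof}
We first bound the total contribution of the eliminated stars. Let $Q_i=0$ in inactive steps, and otherwise let
\[
Q_i=\sum_{(a,c)\in D_{i-1}:\ v_i\in\{a,c\}}\LL^{\dag/2}(\one_a-\one_c)(\one_a-\one_c)^\top\LL^{\dag/2}.
\]
The same sum over all arcs is $2\LL^{\dag/2}U_{i-1}\LL^{\dag/2}\preceq3I$ by~\eqref{eq:approx}, and each arc has two
endpoints. Hence
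\[
0\preceq Q_i\preceq3I,\qquad \E_{i-1}Q_i\preceq\frac{6}{n_i}I,\qquad \E_{i-1}Q_i^2\preceq\frac{18}{n_i}I .
\]
Apply Theorem~\ref{thm:freedman} to the differences $Q_i-\E_{i-1}Q_i$, with $B=3$ and $\sigma^2=18\lambda$. With high
probability,
\begin{equation}\label{eq:stars}
\Big\lVert\sum_iQ_i\Big\rVert=O(\log n).
\end{equation}

Next we split an active step into small ones. After revealing $v=v_i$, reveal $\sigma$ one pair at a time, each time at
a uniformly random unmatched entering arc. Suppose $\ell\ge2$ entering and $\ell$ leaving arcs are unmatched. Let
$\bar a_\ell$ and $\bar c_\ell$ be the averages of the indicator vectors of their tails and heads, respectively. The next pair
$(a,c)$ is uniform among the $\ell^2$ possibilities. Revealing it changes the conditional expectation of
$\sum_j\one_{a_j}\one_{c_{\sigma(j)}}^\top$ by
\[
\one_a\one_c^\top+\frac{(\ell\bar a_\ell-\one_a)(\ell\bar c_\ell-\one_c)^\top}{\ell-1}-\ell\,\bar a_\ell\bar c_\ell^\top
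=\frac{\ell}{\ell-1}(\one_a-\bar a_\ell)(\one_c-\bar c_\ell)^\top .
\]
The last pair is forced and changes nothing. So $\LL^{\dag/2}E_i\LL^{\dag/2}$ is a sum of martingale differences
\[
X=-\frac{\ell}{\ell-1}\,\alpha\alpha'^\top,\qquad
\alpha=\LL^{\dag/2}(\one_a-\bar a_\ell),\qquad\alpha'=\LL^{\dag/2}(\one_c-\bar c_\ell).
\]
Every neighbor of $v$ is within resistance $\delta$ of $v$. By the triangle inequality,
$\norm{\alpha},\norm{\alpha'}\le2\sqrt\delta$, and so $\norm{X}\le8\delta$.

A covariance matrix is dominated by the second moment about any point. Taking that point to be $\LL^{\dag/2}\one_v$, we
get $\E\,\alpha\alpha^\top\preceq Q_i/\ell$, and likewise for $\alpha'$. Therefore $\E XX^\top$ and $\E X^\top X$ are both at most
$16\delta Q_i/\ell$. Summing over $\ell$ and $i$, both predictable variations are at most
$16\delta\lambda\norm{\sum_iQ_i}$. Under~\eqref{eq:stars} this is $O(\delta\log^2n)$.

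By Theorem~\ref{thm:freedman}, the probability that \eqref{eq:stars} holds and
$\norm{\LL^{\dag/2}M_i\LL^{\dag/2}}\ge\eta$ for some $i$ is at most
$2n\exp(-\Omega(\eta^2/(\delta\log^2n)))$. This is at most $n^{-C}$ for small $c_0$. Since $M_i$ has zero row and column
sums, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trails}]
Each arc of each $D_i$ is a trail with no interior vertex in $T$. So if $\pi$ is $\delta$-short and the event of
Lemma~\ref{lem:martingale} holds, all steps are active. Now \eqref{eq:approx} with $i=k$ is the claim.
\end{proof}

\subsection{Maintaining the Trails}

\begin{lemma}\label{lem:maintain}
A random transition system can be maintained in $O(\log n)$ worst-case time per insertion or deletion of a lane. Given $T$,
the digraph $D_T$ can be computed in $O(\log n)$ time per vertex of $T$ and per arc leaving a vertex of $T$.
\end{lemma}

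\begin{proof}
Store each cycle of $\pi$ as a sequence in a balanced search tree with subtree sizes, parent pointers, and worst-case
logarithmic split and concatenation. Also store the arcs at each vertex in a form that allows uniform sampling. For arcs
$f,g$ with the same head, \textsc{Swap}$(f,g)$ exchanges $\pi(f)$ and $\pi(g)$. It splits one cycle or joins two, using $O(1)$
splits and concatenations. A lane with arcs $f=(u,v)$ and $g=(v,u)$ is handled as follows.
\begin{itemize}
\item \emph{Insertion.} Create the cycle $\pi(f)=g$, $\pi(g)=f$. Call \textsc{Swap}$(f,f')$ for a uniform arc $f'$ entering $v$,
possibly $f$ itself. Call \textsc{Swap}$(g,g')$ for a uniform arc $g'$ entering $u$, possibly $g$ itself.
\item \emph{Deletion.} Call \textsc{Swap}$(f,\pi^{-1}(g))$ and \textsc{Swap}$(g,\pi^{-1}(f))$. Now $f$ and $g$ form a cycle, which we
discard.
\end{itemize}
A self-loop is inserted in the same way, with one swap.

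Suppose $v$ has $j$ entering arcs including $f$. Insertion maps a bijection on the other $j-1$ arcs, together with one of $j$
choices, to a bijection on all $j$ arcs. This map is one-to-one and onto, and deletion inverts it. So both operations keep the
bijections uniform and independent.

To compute $D_T$, find the tree and the rank of each arc leaving a vertex of $T$, and sort these arcs by tree and rank. Each
$T$-segment runs from the tail of one such arc to the tail of the cyclically next one in the same tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
An edge $e$ of weight $w_e$ receives $\xi_e\in\{\lfloor\rho w_e\rfloor,\lceil\rho w_e\rceil\}$ lanes, chosen independently with mean
$\rho w_e$. Lemma~\ref{lem:maintain} gives the update time.

Restrict $G$ and the lane graph $K$ to the queried component of $G$. As in sampling by effective resistances~\cite{SS11}, the rounding
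preserves the spectrum. Indeed, for $e=(a,c)$ let $u_e=(\rho\LL_G)^{\dag/2}(\one_a-\one_c)$, so that $\norm{u_e}^2\le r/\rho$. The variance
of $\xi_e$ is at most $\rho w_e$. Theorem~\ref{thm:freedman} therefore applies to the matrices $(\xi_e-\rho w_e)u_eu_e^\top$ with
$B=\sigma^2=r/\rho$. It gives $\LL_K\approx_{\epsilon/10}\rho\LL_G$ with high probability, if the constant in $\rho$ is large enough.

Then $K$ is connected and has resistance diameter at most $2r/\rho$. Theorem~\ref{thm:trails} gives
$\LL_{H_T}\approx_{\epsilon/10}\SC(K,T)$. We return $H_T$ with its weights divided by $\rho$. The spectral approximation also bounds the
number of lanes at $T$ by $2\rho\,d(T)$, which gives the query time.
\end{proof}

\subsection{Dynamic All-Pairs Effective Resistance}

Calling \textsc{SchurComplement}$(\{s,t\})$ takes time proportional to the degrees of $s$ and $t$. We avoid this by measuring through
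temporary pendant vertices.

\begin{proof}[Proof of Theorem~\ref{thm:er}]
As above, $\LL_K\approx_{\epsilon/10}\rho\LL_G$. Start with $\ell=\lceil\rho/r\rceil$. Attach new vertices $s'$ to $s$ and $t'$ to $t$, by $\ell$ lanes
each. Count the number $N$ of $\{s',t'\}$-segments from $s'$ to $t'$, and undo the insertions, which restores $\pi$ exactly. If
$N\le\ell/4$, return $\rho(1/N-2/\ell)$. Otherwise double $\ell$ and repeat.

The augmented graph has resistance diameter at most $4r/\rho$. Its effective resistance between $s'$ and $t'$ is $R+2/\ell$, where
$R=R_K(s,t)$. Since $D_{\{s',t'\}}$ is Eulerian, $H_{\{s',t'\}}$ has total weight $N$ between $s'$ and $t'$. Put $\epsilon'=\epsilon/10$. By
Theorem~\ref{thm:trails}, with high probability all $O(\log n)$ relevant values of $\ell$ satisfy
\[
|1/N-(R+2/\ell)|\le\epsilon'(R+2/\ell).
\]
When we stop, $4/\ell\le(1+\epsilon')(R+2/\ell)$, so $R\ge1/\ell$. Then $1/N-2/\ell$ is within $3\epsilon'R$ of $R$, and the answer is within a
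factor $1\pm\epsilon$ of $R_G(s,t)$.

We stop at the latest when $\ell\ge4/R$. So the final $\ell$ is $O(\rho/R_G(s,t))$, and the total time is $O(\ell\log n)$. For the last statement of
the theorem, note that an edge $(u,v)$ has weight at most $1/R_G(u,v)\le\kappa/r$.
\end{proof}

\subsection{Graphs of Arbitrary Diameter}

As in~\cite{DGGP19}, we add random terminals. Only the number of distinct vertices on a segment matters here, not its number of steps.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\beta=\sqrt{\Delta/n}$, and put each vertex into $T_0$ independently with probability $\beta$. Let $\ell=\Theta(\beta^{-1}\log n)$, and give
each edge $\rho=\Theta(\ell\epsilon^{-2}\log^3n)$ lanes.

Fix $\pi$ and an arc, and follow $\pi$ from that arc until $\ell$ distinct heads have appeared, if they ever do. All of them avoid $T_0$ with
probability $(1-\beta)^\ell$. By a union bound over arcs, with high probability every trail with no interior vertex in $T_0$ has fewer than
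$\ell$ distinct interior vertices. Its endpoints are then at distance at most $\ell$ in $G$. So $\pi$ is $(\ell/\rho)$-short for every
$T\supseteq T_0$, and Theorem~\ref{thm:trails} applies to each component that contains a terminal.

We maintain $H_{T_0}$ explicitly. Mark the arcs whose tails are terminals, and store subtree counts of marks, so that the previous and next
marked arcs can be found in $O(\log n)$ time. Each swap, and each change of a mark, alters $O(1)$ segments. An edge update therefore changes
$O(\rho)$ edges of $H_{T_0}$. Adding or removing a terminal changes $O(\rho\Delta)$ edges. We merge parallel edges and pass these changes to
Lemma~\ref{lem:edge}, run on $|T_0|+2=\Otil(\beta n)$ vertices. The changes do not depend on the randomness of that lemma.

For a query, make $s$ and $t$ terminals, using the two spare vertices. Approximate their resistance in the sparsifier with a nearly-linear time
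solver~\cite{ST14}, multiply it by $\rho$, and remove the added terminals. Each operation takes
$\Otil(\Delta\beta^{-1}\epsilon^{-4}+\beta n\epsilon^{-2})=\Otil(\sqrt{n\Delta}\,\epsilon^{-4})$ expected amortized time. Rescaling $\epsilon$ by a constant
completes the proof.
\end{proof}

\section{Dynamic Laplacian Solver}\label{sec:solver}

We now prove Theorem~\ref{thm:solver}. Each edge receives an integer number $\rho=\Theta(r\epsilon^{-2}\log^3n)$ of lanes. Thus
$\LL=\LL_K=\rho\LL_G$, and $K$ has resistance diameter at most $\delta=r/\rho$ at query time. Each vertex $v$ also receives $\rho\Delta$ self-loops, each
carrying the \emph{load} $b(v)/\Delta$. All other arcs have load zero. The total load at $v$ is $\rho b(v)=(\LL x)(v)$, where $x=\LL_G^\dag b$.

\subsection{Dynamic Projection}

Fix a uniformly random priority order on the vertices, and give each arc an independent uniform key when it is created. During a query, the terminals
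$T=\{s,t\}$ are moved to the top of the order. The \emph{top} of a cycle of $\pi$ is its vertex of highest priority. An arc leaving $v$ is \emph{live}
if its cycle has a top other than $v$.

We define a second transition system $\pi'$. At a terminal, or at a vertex with no live arc, $\pi'_v=\pi_v$. At any other vertex $v$, let the \emph{host}
be the live arc leaving $v$ with the smallest key. Splice every cycle with top $v$ into the host's trail, immediately before the host. To do so, take the
cycle's arc of smallest key leaving $v$, and exchange the predecessors of this arc and the host. The cycles are processed in order of these keys.

\textsc{Solve}$(s,t)$ computes the number $N$ of $T$-segments of $\pi'$ from $s$ to $t$, and the total load $\tilde b$ of the $T$-segments of $\pi'$ that end
at $s$. It returns $\tilde b/N$.

\begin{lemma}\label{lem:solvertime}
All operations can be implemented in $O(\rho^2\Delta^2\log n)$ worst-case time.
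\end{lemma}

\begin{proof}
Store $\pi$ and $\pi'$ as in Lemma~\ref{lem:maintain}. The trees of $\pi$ also record subtree maxima of the priorities of tails, and those of $\pi'$ record
subtree sums of loads.

The bijection $\pi'_v$ depends only on $\pi_v$, the keys at $v$, whether $v$ is a terminal, and the partition of the arcs leaving $v$ into live arcs and cycles with top $v$.
So it can be recomputed, and installed by swaps, in $O(\rho\Delta\log n)$ time. A swap in $\pi$ affects only its own vertex and the tops of the at most three
old and new cycles involved. An edge update performs $O(\rho)$ swaps in $\pi$, and \textsc{Change} modifies $\rho\Delta$ loads.

Moving a vertex to the top of the order, or back, affects only that vertex and the tops of the $O(\rho\Delta)$ cycles through it. Finally, $N$ and $\tilde b$
are found from $O(\rho\Delta)$ ranks and range sums.
\end{proof}

\subsection{Error of the Projected Vector}

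We run the process of Section~\ref{sec:trails}, with $v_1,\dots,v_k$ in increasing order of priority. This order is uniform on $V\setminus T$. Step $i$ now also
reveals the keys at $v_i$. The cycles of $\pi$ with top $v_i$ are exactly the closed cycles of loops formed in step $i$. In an active step, $\pi'$ inserts all of them
into the chain that contains the host. By induction, $\pi$ and $\pi'$ give the same digraphs $D_i$ throughout the active steps, and no load is lost.

Give each arc $(a,c)$ of $\vec K$ the \emph{label} $z=\text{load}+x(a)-x(c)$. Label an arc of $D_i$ by the sum of the labels on its segment of $\pi'$. By telescoping,
this sum is the load of the segment plus $x(\text{start})-x(\text{end})$. Let $q_i(v)$ be the sum of the labels of the arcs of $D_i$ entering $v$, including loops.
Let $Z_i$ be the sum of the squared labels of all arcs of $D_i$.

Initially $q_0=\rho b-\LL x=0$. Since $\LL\preceq2\rho\Delta I$, we have $\rho^2\norm{b}_2^2=\norm{\LL x}_2^2\le2\rho\Delta\norm{x}_\LL^2$, and so
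\begin{equation}\label{eq:z0}
Z_0=2\norm{x}_\LL^2+\frac{\rho}{\Delta}\norm{b}_2^2\le4\norm{x}_\LL^2 .
\end{equation}

Consider an active step $i$ with $v=v_i$. Let $g_j$ be the total label of the chain that exits to $c_j$, including spliced loops but excluding its last arc. Then
$\sum_jg_j=q_{i-1}(v)$, and
\begin{equation}\label{eq:q}
q_i=q_{i-1}-q_{i-1}(v)(\one_v-\bar c)+\zeta_i,\qquad\zeta_i=\sum_jg_j(\one_{c_j}-\bar c).
\end{equation}
In particular $q_i\perp\one$. The $g_j$ are exchangeable, by symmetry among the leaving arcs. So $\Xi_i=\zeta_1+\dots+\zeta_i$ is a martingale. In inactive steps we keep
$Z_i$ and $\Xi_i$ unchanged.

\begin{lemma}\label{lem:residual}
If steps $1,\dots,i$ are active and $M_i$ is an $\eta$-perturbation, then $\norm{q_i}_{\LL^\dag}\le\frac32\norm{\Xi_i}_{\LL^\dag}$.
\end{lemma}

\begin{proof}
Take $y\in\mathbb R^{V_i}$, and let $\tilde y$ be its extension from Lemma~\ref{lem:perturb} for $M=M_i$. For $j\le i$, equation~\eqref{eq:factor} shows that row $v_j$ of
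$\SC(\LL+M_i,V_{j-1})$ is row $v_j$ of $S_{j-1}$. This row is $d(\one_{v_j}-\bar c)^\top$, with $d$ and $\bar c$ taken from step $j$. Since $(\LL+M_i)\tilde y$ vanishes outside
$V_i$, the row annihilates $\tilde y$. By~\eqref{eq:q},
\[
y^\top q_i=\tilde y^\top\Xi_i\le\norm{\tilde y}_\LL\norm{\Xi_i}_{\LL^\dag}\le\tfrac32\norm{y}_{\SC(\LL,V_i)}\norm{\Xi_i}_{\LL^\dag}.
\]
Maximizing over $y$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:collision}
In an active step, two distinct loops at $v$ end up in the same chain of $\pi'$ with a probability $p\le2/d$ that is the same for all pairs.
\end{lemma}

\begin{proof}
Generate $\pi_v$ by matching the non-loop arcs and then inserting the loops one at a time, as in Lemma~\ref{lem:maintain}, starting with the two given loops. The $j$-th loop
forms its own cycle or is placed before one of the $d+j-1$ existing leaving arcs, each with probability $1/(d+j)$.

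Let $P=(d+1)(d+2)$. Before splicing, the two loops lie in the same chain with probability $2d/P$. Both lie on closed cycles with probability $2/P$, and then they are spliced
into the same chain. Exactly one lies on a closed cycle with probability $2d/P$.

In the last case, after two insertions the chain of the other loop contains $2$ of the $d+1$ live arcs. Later insertions form a P\'olya urn, so its expected share of the live arcs
stays $2/(d+1)$. The host is a uniform live arc. Hence
\[
p=\frac{2d+2+4d/(d+1)}{P}\le\frac{2d+6}{P}\le\frac2d .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:variance}
$\E\norm{\Xi_k}_{\LL^\dag}^2\le64\,\delta\lambda\norm{x}_\LL^2$.
\end{lemma}

\begin{proof}
Condition on the past and on $v=v_i$ in an active step. Write $q=q_{i-1}(v)$ and $\mu_v=q^2/d$. Let $A_v$ be the sum of the squared labels of the arcs entering $v$, including loops.
Let $B_v$ be the same sum for the non-loop arcs leaving $v$. Let $\Lambda$ be the total label of the loops at $v$. The non-loop entering arcs have total label $q-\Lambda$, so
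$|q-\Lambda|\le\sqrt{dA_v}$.

By symmetry, a given loop shares a chain with a given non-loop entering arc with probability $1/d$. Expanding the squares and using Lemma~\ref{lem:collision},
\begin{equation}\label{eq:g}
\E\sum_jg_j^2\le A_v+\frac{2(q-\Lambda)\Lambda}{d}+\frac{2\Lambda^2}{d}
=A_v+\frac{2\Lambda q}{d}\le A_v+2\mu_v+2\sqrt{\mu_vA_v}.
\end{equation}

The new arc into $c_j$ has label $g_j+z_j$, where $z_j$ is the label of the $j$-th non-loop leaving arc. We have $\E g_j=q/d$ and $|\sum_jz_j|\le\sqrt{dB_v}$. Therefore
\begin{equation}\label{eq:dz}
\E[Z_i-Z_{i-1}]\le2\mu_v+2\sqrt{\mu_vA_v}+2\sqrt{\mu_vB_v}\le18\lambda\mu_v+\frac{A_v+B_v}{8\lambda}.
\end{equation}

The vectors $\one_{c_j}-\bar c$ sum to zero, and their squared $\LL^\dag$-norms sum to at most $\sum_jR_K(v,c_j)\le d\delta$. If $d=1$ then $\zeta_i=0$. Otherwise, exchangeability
and~\eqref{eq:g} give
\begin{equation}\label{eq:dxi}
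\E\norm{\zeta_i}^2_{\LL^\dag}=\tfrac12\,\E(g_1-g_2)^2\sum_j\norm{\one_{c_j}-\bar c}_{\LL^\dag}^2
\le2\delta\,\E\sum_jg_j^2\le2\delta(2A_v+3\mu_v).
\end{equation}

Now average over the $n_i$ choices of $v$. Both $\sum_vA_v$ and $\sum_vB_v$ are at most $Z_{i-1}$. The value of $d$ at $v$ is the diagonal entry of $U_{i-1}$ at $v$, and a Laplacian is
dominated by twice its diagonal. Together with~\eqref{eq:approx} and Lemma~\ref{lem:residual}, this gives
\[
\sum_v\mu_v\le2\norm{q_{i-1}}^2_{U_{i-1}^\dag}\le4\norm{q_{i-1}}_{\LL^\dag}^2\le9\norm{\Xi_{i-1}}_{\LL^\dag}^2 .
\]

Let $Z^*=\max_i\E Z_i$ and $\Xi^*=\max_i\E\norm{\Xi_i}^2_{\LL^\dag}$. Sum \eqref{eq:dz} and \eqref{eq:dxi} over the steps, using $\sum_i1/n_i\le\lambda$ and the orthogonality of martingale
increments. We obtain
\[
Z^*\le Z_0+\tfrac14Z^*+162\lambda^2\,\Xi^*,\qquad\Xi^*\le4\delta\lambda Z^*+54\delta\lambda\,\Xi^* .
\]
The quantity $\delta\lambda^3$ is as small a constant as we wish. So the second inequality gives $\Xi^*\le8\delta\lambda Z^*$, and then the first gives $Z^*\le2Z_0$. The lemma follows
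from~\eqref{eq:z0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solver}]
By Lemmas~\ref{lem:martingale} and~\ref{lem:variance} and Markov's inequality, the following hold together with probability at least $0.8$: all steps are active, $M_k$ is an
$\eta$-perturbation, and $\norm{\Xi_k}^2_{\LL^\dag}\le640\,\delta\lambda\norm{x}_\LL^2$. Assume that they do, and let $R=R_K(s,t)$.

Exactly $N$ segments go from $t$ to $s$, so $q_k(s)=\tilde b-N(x(s)-x(t))$. We also have $q_k=q_k(s)(\one_s-\one_t)$, and $N\ge1/(2R)$ by~\eqref{eq:approx}. Lemma~\ref{lem:residual} now gives
\[
\Big|\frac{\tilde b}{N}-(x(s)-x(t))\Big|=\frac{\norm{q_k}_{\LL^\dag}}{N\sqrt R}
\le3\sqrt R\,\norm{\Xi_k}_{\LL^\dag}\le\epsilon\sqrt R\,\norm{x}_\LL=\epsilon\sqrt{R_G(s,t)}\,\norm{x}_{\LL_G}.
\]
We keep $O(\log n)$ independent copies and return the median answer, where a copy with $N=0$ answers arbitrarily. Lemma~\ref{lem:solvertime} gives the running time.
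\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADKKP16} I.~Abraham, D.~Durfee, I.~Koutis, S.~Krinninger, R.~Peng. On fully dynamic graph sparsifiers. FOCS 2016.
\bibitem{AALO18} V.~L.~Alev, N.~Anari, L.~C.~Lau, S.~Oveis Gharan. Graph clustering using effective resistance. ITCS 2018.
\bibitem{Ana26} N.~Anari. Sampling directed Eulerian tours in $\Otil(m^{3/2})$ time. arXiv:2605.29566.
\bibitem{BGJ22} J.~van den Brand, Y.~Gao, A.~Jambulapati, Y.~T.~Lee, Y.~P.~Liu, R.~Peng, A.~Sidford. Faster maxflow via improved dynamic spectral vertex sparsifiers. STOC 2022.
\bibitem{CRRST89} A.~K.~Chandra, P.~Raghavan, W.~L.~Ruzzo, R.~Smolensky, P.~Tiwari. The electrical resistance of a graph captures its commute and cover times. STOC 1989.
\bibitem{CGHPS20} L.~Chen, G.~Goranci, M.~Henzinger, R.~Peng, T.~Saranurak. Fast dynamic cuts, distances and effective resistances via vertex sparsifiers. FOCS 2020.
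\bibitem{CKK18} M.~B.~Cohen, J.~Kelner, R.~Kyng, J.~Peebles, R.~Peng, A.~B.~Rao, A.~Sidford. Solving directed Laplacian systems in nearly-linear time through sparse LU factorizations. FOCS 2018.
\bibitem{DGGP19} D.~Durfee, Y.~Gao, G.~Goranci, R.~Peng. Fully dynamic spectral vertex sparsifiers and applications. STOC 2019; arXiv:1906.10530.
\bibitem{GLP21} Y.~Gao, Y.~P.~Liu, R.~Peng. Fully dynamic electrical flows: sparse maxflow faster than Goldberg--Rao. FOCS 2021.
\bibitem{GHP18} G.~Goranci, M.~Henzinger, P.~Peng. Dynamic effective resistances and approximate Schur complement on separable graphs. ESA 2018.
\bibitem{GKPZZ26} G.~Goranci, R.~Kyng, M.~Probst Gutenberg, Y.~Zhao, G.~Z\"ocklein. Partially-dynamic all-pairs maxflow and effective resistance via stable sparsifiers. arXiv:2608.26037.
\bibitem{HK99} M.~Henzinger, V.~King. Randomized fully dynamic graph algorithms with polylogarithmic time per operation. J.~ACM, 1999.
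\bibitem{KS16} R.~Kyng, S.~Sachdeva. Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. FOCS 2016.
\bibitem{Lef15} R.~Lefevere. Fick's law in a random lattice Lorentz gas. Arch.\ Ration.\ Mech.\ Anal., 2015.
\bibitem{LS23} L.~Li, S.~Sachdeva. A new approach to estimating effective resistances and counting spanning trees in expander graphs. SODA 2023.
\bibitem{Mad78} W.~Mader. A reduction method for edge-connectivity in graphs. Ann.\ Discrete Math., 1978.
\bibitem{PSYZ26} R.~Peng, S.~Sachdeva, J.~Yang, Y.~Zhao. Fully dynamic random-walk quantities on undirected expanders and $\kappa$-uniform directed graphs. arXiv:2610.17712.
\bibitem{RC88} T.~W.~Ruijgrok, E.~G.~D.~Cohen. Deterministic lattice gas models. Phys.\ Lett.~A, 1988.
\bibitem{SS11} D.~A.~Spielman, N.~Srivastava. Graph sparsification by effective resistances. SIAM J.\ Comput., 2011.
\bibitem{ST14} D.~A.~Spielman, S.-H.~Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. SIAM J.\ Matrix Anal.\ Appl., 2014.
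\bibitem{Tro11} J.~A.~Tropp. Freedman's inequality for matrix martingales. Electron.\ Commun.\ Probab., 2011.
\end{thebibliography}

\appendix

\section{Lower Bound on the Number of Lanes}\label{app:lower}

The following claim limits our construction. It is not a lower bound for the dynamic problem.

\begin{claim}
Let $K$ be a path of $r$ edges with $\rho$ lanes each, and let $T$ be its two ends. If some transition system satisfies
$\LL_{H_T}\approx_\epsilon\SC(K,T)$ with $\epsilon<1$, then $\rho\ge r/(1+\epsilon)$.
\end{claim}

\begin{proof}
The Schur complement is one edge of weight $\rho/r$. The weight of $H_T$ between the two ends is the number of segments from one end
to the other. This is an integer, it must be positive, and it is at most $(1+\epsilon)\rho/r$.
\end{proof}

\section{Proofs about Schur Complement}\label{app:sc}

\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
Let $F=V\setminus T$. Every nonzero $e$ supported on $F$ has $e^\top(\LL+M)e\ge(1-\eta)\norm{e}_\LL^2>0$. So $(\LL+M)_{FF}$ is invertible, and
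$\tilde y$ exists.

Let $\hat y$ be the extension of $y$ for which $\LL\hat y$ vanishes on $F$. It satisfies $\norm{\hat y}_\LL=\norm{y}_{\SC(\LL,T)}$. The vector
$e=\tilde y-\hat y$ is supported on $F$, so
\[
0=e^\top(\LL+M)\tilde y=\norm{e}_\LL^2+e^\top M\tilde y .
\]
Hence $\norm{e}_\LL\le\eta\norm{\tilde y}_\LL$, and $\norm{\tilde y}_\LL\le\norm{\hat y}_\LL+\eta\norm{\tilde y}_\LL$. This proves the first part.

For the second part, take $x\in\mathbb R^T$ and define $\hat x$ like $\hat y$. Then
\[
x^\top\SC(\LL+M,T)\,y=\hat x^\top(\LL+M)\tilde y=x^\top\SC(\LL,T)\,y+\hat x^\top M\tilde y .
\]
By the first part, the last term has absolute value at most $\frac{\eta}{1-\eta}\norm{x}_{\SC(\LL,T)}\norm{y}_{\SC(\LL,T)}$.
\end{proof}

\end{document}
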